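\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert_{1/2}}
\renewcommand{\l}{\lambda}
\renewcommand{\H}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\Hh}{\widehat{\mathbb H}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Sharp Threshold for Spacefilling Loewner Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lind and Rohde proved that a Loewner driving term whose trace has non-empty interior must have Lip(1/2) norm at least $4.0001$. We find the exact location of this second phase transition. Every such driving term has norm strictly greater than $10/\sqrt6=4.08248\ldots$, and every number greater than $10/\sqrt6$ is the norm of a driving term whose trace fills the closed upper half-plane.
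\end{abstract}

\tableofcontents

\section{Introduction and Results}\label{intro}

The random curves $SLE_\kappa$, obtained by driving the Loewner equation with $\sqrt\kappa$ times a Brownian motion, pass through three phases as $\kappa$ grows. Almost surely they are simple for $\kappa\le4$, self-touching but nowhere dense for $4<\kappa<8$, and spacefilling for $\kappa\ge8$; see \cite{RS} and \cite{LSW}. For deterministic driving terms one can ask for the corresponding critical values of
$$\norm{\l}=\sup_{s\ne t}\frac{|\l(t)-\l(s)|}{\sqrt{|t-s|}}.$$

The first critical value is $4$. By the work of Marshall and Rohde \cite{MR} and Lind \cite{Li}, smaller norms give simple curves, and $4$ is best possible. Lind and Rohde \cite{LR} discovered that there is a second one: a trace with non-empty interior requires $\norm{\l}\ge4.0001$. They also proved that the Hilbert curve has a driving term of finite norm, without a numerical bound, and they pointed out that $4.0001$ is not optimal. Their estimate is quoted again in \cite{K}, and we know of no later improvement. Here we show that the second critical value is
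$$C_*=\frac{10}{\sqrt6}=4.08248\ldots$$

\begin{thm}\label{lower}
If $\l$ generates a curve with non-empty interior, then $\norm{\l}>C_*$.
\end{thm}

\begin{thm}\label{upper}
For every $C>C_*$ there is a driving term $\l:[0,\infty)\to\R$ with $\norm{\l}=C$ whose trace satisfies $\gamma[0,\infty)=\Hb$. Its hulls are $K_t=\gamma[0,t]\cap\H$.
\end{thm}

Thus the norms of the driving terms of spacefilling curves form exactly the open interval $(C_*,\infty)$.

The strategy for Theorem \ref{lower} comes from \cite{LR}. A spacefilling trace forces real points to be captured at uncountably many times, and two captures in quick succession cost more than one. What is new is the exact cost. It gives the following statement, in which no trace is assumed to exist.

\begin{prop}\label{countable}
If $\norm{\l}\le C_*$, then the set of times at which $\l$ captures a real point is countable.
\end{prop}

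Theorem \ref{upper} says that this obstruction on the real line is the only one. To prove it, we turn the extremal function for two captures into a local operation on driving terms. The operation splits a bubble swallowed by the trace into three bubbles, at an arbitrarily small cost in norm. Repeated splitting makes all bubbles small, and in the limit they are filled.

Section \ref{background} collects the known facts that we use. Proposition \ref{countable} and Theorem \ref{lower} are proved in Section \ref{s:lower}. Theorem \ref{upper} is proved in Section \ref{s:upper}, which can be read without Section \ref{s:lower}.

\section{Background}\label{background}

\subsection{The Loewner equation}

Let $\l$ be a continuous real function on $[0,T]$ or $[0,\infty)$. For $z\ne\l(0)$, the solution of
$$\partial_t g_t(z)=\frac{2}{g_t(z)-\l(t)},\qquad g_0(z)=z$$
exists until the time $T_z$ at which it meets $\l$. We put $T_z=\infty$ if this never happens. The hulls are $K_t=\{z\in\H:T_z\le t\}$. They increase strictly, and $g_t$ maps $H_t=\H\setminus K_t$ conformally onto $\H$. A real point $x$ with $T_x<\infty$ is said to be \emph{captured} at time $T_x$. Since the real flow preserves order, $T_x$ is a nondecreasing function of $x>\l(0)$.

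When $\l(0)=0$ we write
$$F_{\l,t}(z)=g_t^{-1}(z+\l(t)),$$
and $F_\l=F_{\l,T}$ if $\l$ is defined on $[0,T]$. The following properties are standard; see \cite[Chapters 3 and 4]{La}.
\begin{enumerate}
\item {\it Scaling and reflection.} The function $\l^{[\rho]}(t)=\rho\l(t/\rho^2)$ has the same norm as $\l$, and its map is $\rho F_\l(z/\rho)$. The map of $-\l$ is $-\overline{F_\l(-\bar z)}$. The map of the zero function on $[0,t]$ is $\sqrt{z^2-4t}$.
\item {\it Concatenation.} Let $\l\oplus\mu$ be the function that follows $\l$ on $[0,T]$ and then the increments of $\mu$. Then $F_{\l\oplus\mu,T+t}=F_\l\circ F_{\mu,t}$.
\item {\it Size.} The quantity $|F_{\l,t}(z)-z|$ is at most an absolute constant times $\sqrt t+\max_{[0,t]}|\l|$.
\item {\it Continuity.} If $\l_n\to\l$ uniformly, then $F_{\l_n,t}\to F_{\l,t}$ locally uniformly in $\H$.
\end{enumerate}

\subsection{Traces}

We say that $\l$ \emph{generates} a continuous curve $\gamma$ in $\Hb$, its \emph{trace}, if $H_t$ is the unbounded component of $\H\setminus\gamma[0,t]$ for every $t$. In that case $F_{\l,t}$ extends to a uniformly continuous map of $\Hb$ onto $\overline{H_t}$, and $F_{\l,t}(0)=\gamma(t)$. If $\l$ and $\mu$ have traces, then so does $\l\oplus\mu$: it is the trace of $\l$ followed by the image under $F_\l$ of the trace of $\mu$. See \cite{La} and \cite{Y}.

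By \cite{MR} and \cite{Li}, a driving term of norm less than $4$ generates a simple curve that lies in $\H$ except for its starting point. By concatenation, the same is true of every Lipschitz driving term.

We also record the familiar fact that a trace never enters a region that it has swallowed.

\begin{lemma}\label{noreturn}
Let $\gamma$ be a trace, and let $V\subset\H$ be a connected open set that misses $\gamma[0,s]$ but contains $\gamma(t)$ for some $t>s$. Then $V\subset H_s$.
\end{lemma}

\begin{proof}
Let $s\le u<t$. If $\gamma[u,t]$ missed $H_u$, we would have $H_t=H_u$, which is false. So $\gamma[u,t]$ meets $H_u\subset H_s$. Taking $u$ close to $t$, we see that $V$ meets $H_s$. Hence $V$ lies in this component of $\H\setminus\gamma[0,s]$.
\end{proof}

\subsection{The driving term $c-c\sqrt{1-t}$}\label{s:hook}

Fix $c>4$ and let $\xi(t)=c-c\sqrt{1-t}$ on $[0,1]$, so that $\norm{\xi}=c$. The Loewner equation for $\xi$ was solved in \cite{KNK}, and the geometric description below is that of \cite[Section 3.1]{LMR}, in different coordinates. Let $A<B$ be the roots of $w^2-cw+4$, and put
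$$q=A/B,\qquad \theta=1-q.$$
Logarithms and powers of points of $\Hb$ are taken with argument in $[0,\pi]$. We write $\Hh=\Hb\cup\{\infty\}$. In a limit, $f\simeq g$ means that $f/g$ tends to a positive real number.

The Schwarz--Christoffel map
$$L(w)=\frac{B\log(w-B)-A\log(w-A)}{B-A},\qquad L'(w)=\frac{w}{(w-A)(w-B)},$$
takes $\H$ onto the strip $\{0<\Im z<\pi/\theta\}$ minus the half-line $L(0)+[0,\infty)$, where $\Im L(0)=\pi$. In the time $\tau=-\log\sqrt{1-t}$, the function $w=(g_t(z)-\xi(t))/\sqrt{1-t}$ satisfies $dw/d\tau=w+4/w-c=1/L'(w)$. So the maps
$$\Phi_r(w)=F_{\xi,1-r^2}(rw),\qquad 0<r\le1,$$
satisfy
\begin{equation}\label{linear}
L(\Phi_r(w))=L(w)+\log r .
\end{equation}
It follows that the trace of $\xi$ is a simple arc from $0$ to $B$, the preimage under $L$ of the half-line $L(0)-[0,\infty)$. Together with $[0,B]$ it bounds a closed Jordan region $\Delta$. The interior of $\Delta$ is $\{\pi<\Im L<\pi/\theta\}$, and $\H\setminus\Delta=\{0<\Im L<\pi\}$. Since $e^{L(w)}/w\to1$ at infinity, \eqref{linear} also shows that $F_\xi$ is the inverse of $e^L$ on $\H\setminus\Delta$. We read off four facts.

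\begin{enumerate}
\item[(H1)] $F_\xi$ is a homeomorphism of $\Hb$ onto the closure of $\H\setminus\Delta$. It omits the interval $(0,B)$, and $F_\xi(z)-B\simeq z^\theta$ as $z\to0$.
\item[(H2)] The function $\psi=e^{(i\pi-\theta L)/q}$, that is $\psi(w)=(w-A)(B-w)^{-1/q}$, is a homeomorphism of $\Delta$ onto $\Hh$. It is analytic with positive derivative at the points of $(0,B)$. Its inverse $\beta:\Hh\to\Delta$ satisfies $\beta(0)=A$ and $\beta(\zeta)-B\simeq-\zeta^{-q}$ as $\zeta\to\infty$.
\item[(H3)] For $w\in\Delta$ we have $\Phi_r(w)=\beta(r^{-\theta/q}\psi(w))$. For $w\in\Hb\setminus\Delta$ we have $\Phi_r(w)=F_\xi(re^{L(w)})$, and $e^{L(w)}-w$ is bounded on this set.
\item[(H4)] As $r\to0$, $\Phi_r\to B$ uniformly on compact subsets of $\Hb\setminus\{A\}$.
\end{enumerate}
For (H4), note that $\Re L$ is bounded above on such compact sets, and tends to $-\infty$ only at $B$.

\section{The Lower Bound}\label{s:lower}

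Put $k=\sqrt{2/3}$, so that $C_*=5k$ and $2=3k^2$. By reflection it is enough to study real points to the right of the driving term.

\subsection{The cost of two captures}

We will use a comparison principle. Suppose that $\mu\le\l$ on $[a,b]$, and that $y,z$ are continuous on $[a,b]$ and satisfy
$$y'=\frac2{y-\l}>0,\qquad z'=\frac{2}{z-\mu}>0\qquad\text{on }(a,b].$$
If $y(a)>z(a)$, then $y(b)>z(b)$. This follows from Gronwall's inequality, applied from a time slightly later than $a$, because
$$(y-z)'\ge-\frac{2(y-z)}{(y-\mu)(z-\mu)}.$$

The first lemma concerns a single capture. It is a variant of the argument that gives the constant $4$ in \cite{Li}; see also \cite{ZZ} for a detailed study of single captures.

\begin{lemma}\label{one}
Suppose that $\norm{\l}\le5k$ and that $x>\l(0)$ is captured at time $T$. Then
$$\l(T)-g_t(x)\ge2k\sqrt{T-t}\qquad\text{for }0\le t<T.$$
\end{lemma}

\begin{proof}
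The function $y(t)=g_t(x)$ increases to $\l(T)$ and stays above $\l$. So
$$u=\inf_{0\le t<T}\frac{\l(T)-y(t)}{\sqrt{T-t}}$$
lies in $[0,5k)$, and $y(s)-\l(s)\le(5k-u)\sqrt{T-s}$. Therefore
$$\l(T)-y(t)=\int_t^T\frac{2\,ds}{y(s)-\l(s)}\ge\frac{4\sqrt{T-t}}{5k-u}.$$
This gives $u(5k-u)\ge4=6k^2$, and so $u\ge2k$.
\end{proof}

The next lemma shows that a second capture forces the first point to stay close to the driving term throughout the past.

\begin{lemma}\label{two}
Suppose that $\norm{\l}\le5k$ and that $x_1,x_2>\l(0)$ are captured at times $T_1<T_2$. Then
$$g_t(x_1)-\l(t)\le2k\sqrt{T_2-t}\qquad\text{for }0\le t\le T_1-\tfrac45(T_2-T_1).$$
\end{lemma}

\begin{proof}
Write $y_i(t)=g_t(x_i)$ and $h=(T_2-T_1)/5$, and assume $T_1\ge4h$. On $[T_1,T_1+h]$ we compare with
$$\mu(t)=\l(T_1)-5k\sqrt{t-T_1},\qquad z(t)=\l(T_1)+k\sqrt{t-T_1}.$$
Here $\mu\le\l$, $z'=2/(z-\mu)$ and $y_2(T_1)>z(T_1)$. Hence $y_2(T_1+h)\ge\l(T_1)+k\sqrt h$. Lemma \ref{one} gives $\l(T_2)-y_2(T_1+h)\ge4k\sqrt h$, and so
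$$\l(T_2)-\l(T_1)\ge5k\sqrt h.$$
Applying Lemma \ref{one} to $x_1$, we obtain
\begin{equation}\label{nine}
y_1(T_1-4h)\le\l(T_1)-4k\sqrt h\le\l(T_2)-9k\sqrt h.
\end{equation}

Now we compare on $[0,T_1-4h]$ with
$$\tilde\mu(t)=\l(T_2)-5k\sqrt{T_2-t},\qquad \tilde z(t)=\l(T_2)-3k\sqrt{T_2-t}.$$
Again $\tilde\mu\le\l$ and $\tilde z'=2/(\tilde z-\tilde\mu)$. Since $T_2-(T_1-4h)=9h$, inequality \eqref{nine} says that $y_1\le\tilde z$ at time $T_1-4h$. By the comparison principle, $y_1\le\tilde z$ at all earlier times. Thus $y_1-\l\le\tilde z-\tilde\mu=2k\sqrt{T_2-t}$.
\end{proof}

\noindent{\bf Remark.} With $T_1=0$ and $T_2=5$, the extremal case of this argument is
\begin{equation}\label{extremal}
\l(t)=\max\bigl\{-5k\sqrt{|t|},\ 5k-5k\sqrt{5-t}\bigr\},\qquad t\le5.
\end{equation}
This is the smallest function of norm $5k$ with $\l(0)=0$ and $\l(5)=5k$, as in McShane's extension formula \cite{M}. The example in Section \ref{s:three} is modeled on it.

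\subsection{Proof of Proposition \ref{countable}}

We claim that there is no sequence of points $x_n>\l(0)$ whose capture times $T_n<\infty$ decrease strictly to a limit $T>0$. Given this, for each $\e>0$ the capture times in $[\e,\infty)$ form a well-ordered set of real numbers. Such a set is countable, and the proposition follows.

Suppose that there is such a sequence. Then $x_n$ decreases, so we can fix $m$ with $x_m-x_n<k\sqrt T$ for all $n>m$. Put $s_n=T_n-\frac45(T_{n-1}-T_n)$, and note that $s_n\to T$. For large $n$, consider
$$X(t)=g_t(x_n)-\l(t),\qquad D(t)=g_t(x_m)-g_t(x_n),\qquad 0\le t\le s_n.$$
By Lemma \ref{two}, $X\le2k\sqrt{T_{n-1}-t}$. As long as $D\le k\sqrt{T_{n-1}-t}$, we therefore have
$$\frac{D'}{D}=-\frac{2}{X(X+D)}\le-\frac{2}{6k^2(T_{n-1}-t)}=-\frac1{2(T_{n-1}-t)},$$
so that $D/\sqrt{T_{n-1}-t}$ does not increase. This ratio is less than $k$ at $t=0$, and hence on all of $[0,s_n]$. It follows that
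$$g_{s_n}(x_m)-\l(s_n)\le3k\sqrt{T_{n-1}-s_n}\longrightarrow0 .$$
But $T_m>T$, so the left side tends to $g_T(x_m)-\l(T)>0$. This contradiction proves the claim. \qed

\subsection{Proof of Theorem \ref{lower}}

The theorem follows by applying Proposition \ref{countable} to the function $\l(s+\cdot)$ in the next lemma. The lemma is the first step of the argument in \cite{LR}; we include a detailed proof.

\begin{lemma}\label{distinct}
If $\l$ generates a curve $\gamma$ with non-empty interior, then for some $s$ the driving term $\l(s+\cdot)$ captures the points of an interval at distinct finite times.
\end{lemma}

\begin{proof}
By Baire's theorem, some $\gamma[0,T_0]$ contains an open disc $U\subset\H$. Let $s$ be the first time at which $\gamma$ hits a smaller concentric closed disc. By Lemma \ref{noreturn}, the interior of that disc lies in $H_s$. So $s<T_0$ and $\gamma(s)\in U\cap\partial H_s$. Let $f$ be the continuous extension of $g_s^{-1}$ to $\Hb$. Then there is an open disc $W$, centered on $\R$ and not containing $\l(s)$, with $f(W\cap\Hb)\subset U$.

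Let $G_t$, $t\ge s$, be the Loewner flow started at time $s$, so that $G_t=g_t\circ f$ in $\H$. Let $T(x)$ be the time at which it captures $x\in W\cap\R$. If $T(x)>T_0$, then the points of $\H$ near $x$ survive until $T_0$. Their images under $f$ then lie in $H_{T_0}$, which is disjoint from $U$. So $T(x)\le T_0$. Since $T(x)$ is monotone, it remains to show that it is not equal to a constant $T$ on an open interval $J$.

Suppose that it is. By the reflection principle $f$ is not constant on $J$, so there is $x\in J$ with $f(x)\ne\gamma(T)$. Choose $t'\in(s,T)$ and an open disc $W'\subset W$ centered at $x$, with $W'\cap\R\subset J$, such that $V=f(W'\cap\H)$ misses $\gamma[t',T]$. Since $x$ survives until $t'$, we may shrink $W'$ so that $V\subset H_{t'}$. Then $V$ misses $\gamma[0,T]$. As $V\subset U$, Lemma \ref{noreturn} gives $V\subset H_T$.

The maps $G_t$, $s\le t<T$, are thus analytic in $W'$ and symmetric about $\R$. They are uniformly bounded there by the size estimate. As $t\uparrow T$ they converge to $G_T$ on $W'\cap\H$, and to $\l(T)$ on $W'\cap\R$. By Vitali's theorem the limit is analytic in $W'$, and hence equal to the constant $\l(T)$. This is impossible, because $G_T(W'\cap\H)\subset\H$.
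\end{proof}

Together with Theorem \ref{upper}, this lemma shows that $C_*$ is also the best constant in Proposition \ref{countable}.

\section{Spacefilling Curves Above the Threshold}\label{s:upper}

Throughout this section we fix $C_*<c<C$ and use the notation of Section \ref{s:hook}. Since $c=B+4/B$ and $AB=4$, the inequality $c>C_*$ means that
\begin{equation}\label{super}
B^2>6,\qquad q<2/3.
\end{equation}

\subsection{Hooks and bubbles}

A \emph{hook} is a driving term of the form $\pm\xi^{[\rho]}$. We call $\l:[0,T]\to\R$ \emph{admissible} if $\l(0)=0$ and $\l$ is given as a finite concatenation of Lipschitz functions and hooks, each hook being followed by a constant piece of positive length. An admissible driving term has a trace.

To a hook $\pm\xi^{[\rho]}$ of $\l$ that starts at time $s$ we attach the continuous map $\varphi:\Hh\to\C$ given by
$$\varphi(\zeta)=F_{\l,s}\bigl(\rho\beta(\zeta)\bigr)\qquad\text{or}\qquad\varphi(\zeta)=F_{\l,s}\bigl(-\rho\overline{\beta(\zeta)}\bigr),$$
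according to the sign. The maps $\varphi\circ\alpha$, where $\alpha(\zeta)=u\zeta+v$ with $u>0$ and $v\in\R$, are the \emph{charts} of the hook. Their common image is its \emph{bubble}. Distances between charts are measured in the supremum norm. The final hull of $\l$ is contained in the union of the trace and the bubbles.

Let $\Gamma(\l)\subset[0,T]\times\C$ be the compact set formed by the graph of the trace together with the sets $\{t\}\times Q$, where $Q$ is the bubble of a hook that ends at time $t$. The fiber of $\Gamma(\l)$ over each time is either a point or a bubble. If $\l'$ is admissible on the same interval, we say that $\l'$ is \emph{$\e$-close to} $\l$ when
$$\sup|\l'-\l|<\e,\qquad\sup_{\Hb}|F_{\l'}-F_\l|<\e,$$
and $\Gamma(\l')$ lies in the $\e$-neighborhood of $\Gamma(\l)$. Errors add when this relation is iterated.

We will split bubbles according to the three maps
$$\s_1(\zeta)=-\zeta^{-q},\qquad\s_2(\zeta)=e^{i\pi\theta}\,\overline{\zeta^{\theta/2}},\qquad\s_3(\zeta)=\zeta^{\theta/2}.$$
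They are homeomorphisms of $\Hh$ onto the closed sectors in which the argument lies in $[\pi\theta,\pi]$, $[\pi\theta/2,\pi\theta]$ and $[0,\pi\theta/2]$, respectively. Let $\zeta_1=\infty$ and $\zeta_2=\zeta_3=0$, so that $\zeta_j$ is the zero of $\s_j$.

\subsection{An example with three hooks}\label{s:three}

The following example can replace the end of a hook without increasing the norm. Its three bubbles meet at the point $A$ and together cover a neighborhood of $A$ in $\Hb$. This is the only step that needs $c>C_*$.

\begin{lemma}\label{three}
There is an admissible $\nu$ on $[0,2]$, with exactly three hooks and with charts $\chi_1,\chi_2,\chi_3$ for them, that has the following properties.
\begin{enumerate}
\item[(a)] When extended by $c-c\sqrt{1-t}$ for $t<0$ and by a constant for $t>2$, the function $\nu$ has norm at most $c$ on $\R$.
\item[(b)] $\chi_j$ takes the value $A$ only at $\zeta_j$, and $\chi_j(\zeta)-A\simeq\s_j(\zeta)$ as $\zeta\to\zeta_j$.
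\item[(c)] $F_\nu$ omits the value $A$ on $\Hb$. Moreover $\nu=\xi^{[q]}\oplus\l_0$, where $\l_0$ is admissible and $F_{\l_0}$ omits the value $0$ on $\Hb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$\mu(t)=\begin{cases}-c\sqrt{-t},&t\le0,\\ 0,&0\le t\le1,\\ -\xi(t-1),&1\le t\le2,\\ -c,&2\le t\le3,\\ -c\sqrt{t-2},&t\ge3.\end{cases}$$
On $[0,\infty)$ this is the minimum of $-c\sqrt{(t-2)_+}$ and of $-\xi(t-1)$, the latter extended by constants outside $[1,2]$. So $\mu$ has norm at most $c$ on each half-line. Since $\mu\le0=\mu(0)$, for $s<0<t$ we have
$$|\mu(t)-\mu(s)|\le\max\{|\mu(s)|,|\mu(t)|\}\le c\sqrt{t-s}.$$
Thus $\norm{\mu}\le c$. Note also that $\mu^{[\delta]}(t)\to-c\sqrt{|t|}$ uniformly as $\delta\to0$. For small $\delta>0$, we set
$$\nu(t)=\max\Bigl\{cq+\mu^{[\delta]}(t-q^2),\ c-c\sqrt{(1-t)_+}\Bigr\},\qquad t\in\R.$$
As a maximum of two functions of norm at most $c$, the function $\nu$ has norm at most $c$.

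On $(-\infty,q^2]$, the first function minus the second is strictly increasing and vanishes at $0$. On $[q^2,1]$ this difference is strictly decreasing and changes sign at a time $t_\delta$. For $t\ge1$ we have $\nu=c$. This proves (a).

As $\delta\to0$, the numbers $\sqrt{1-t_\delta}$ and $\sqrt{t_\delta-q^2}$ tend to positive limits $u$ and $v$ with $u-v=1-q$ and $u^2+v^2=1-q^2$. By \eqref{super},
\begin{equation}\label{uv}
\Bigl(\frac{u-v}{u+v}\Bigr)^2=\frac{1-q}{1+3q}>\frac19,\qquad\text{that is,}\qquad u>2v.
\end{equation}
For small $\delta$ we have $t_\delta>q^2+3\delta^2$. Writing $\rho=\sqrt{1-t_\delta}$, we see that $\nu|_{[0,2]}$ consists of the following pieces, in order:
\begin{itemize}
\item the hook $\xi^{[q]}$ and a constant piece of length $\delta^2$;
\item the hook $-\xi^{[\delta]}$ and a constant piece of length $\delta^2$;
\item a decreasing Lipschitz piece ending at $t_\delta$;
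\item the hook $\xi^{[\rho]}$ and a constant piece on $[1,2]$.
\end{itemize}
Hence $\nu$ is admissible.

Next we show that the last hook captures the point where the first one landed. Let $X$ be the solution of $X'=2/X-\nu'$ with $X(q^2+\delta^2)=2\delta$. It stays positive up to $t_\delta$, because $\nu$ does not increase there. Let $P$ be the positive root of $P^2-cP-4$. On $[q^2+3\delta^2,t_\delta]$, the function $P\sqrt{t-q^2-2\delta^2}$ is another solution. The distance between two positive solutions does not increase, and by scaling it is $O(\delta)$ at time $q^2+3\delta^2$. So $X(t_\delta)\to Pv$ as $\delta\to0$. By \eqref{super},
$$(2B)^2-c(2B)-4=2B^2-12>0,$$
so $P<2B$. With \eqref{uv} this gives $Pv<Bu$. We may therefore fix $\delta$ so small that
$$w_3:=X(t_\delta)/\rho\in(0,B).$$

Let $S(z)=qF_\xi(z/q)$ and $V(z)=\sqrt{z^2-4\delta^2}$ be the maps of the first two pieces. Let $E$ be the map of the part of $\nu$ on $[q^2+\delta^2,t_\delta]$. They have the following properties on $\Hb$.
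\begin{itemize}
\item By (H1), $S$ takes the value $qB=A$ only at $0$, and $S(z)-A\simeq z^\theta$ there.
\item $V$ vanishes only at $\pm2\delta$. As $z\to0$ we have $V(2\delta+z)\simeq z^{1/2}$ and $V(-2\delta+z)\simeq iz^{1/2}$.
\item $E$ omits $-2\delta$. Indeed, its outermost factor is the map of $-\xi^{[\delta]}$, which omits $(-B\delta,0)$, and $B>2$.
\item $E$ takes the value $2\delta$ only at $\rho w_3$, where it is analytic with positive derivative. Indeed, the point $2\delta$ is not captured, so $E^{-1}$ extends analytically to it, with positive derivative and with value $X(t_\delta)$.
\end{itemize}
We take the charts
\begin{align*}
\chi_1(\zeta)&=q\beta(\zeta),\\
\chi_2(\zeta)&=S\circ V\bigl(-\delta\,\overline{\beta(\zeta+\psi(2))}\bigr),\\
\chi_3(\zeta)&=S\circ V\circ E\bigl(\rho\beta(\zeta+\psi(w_3))\bigr).
\end{align*}
By (H2) and the list above, $\chi_j$ equals $A$ only at $\zeta_j$, and there
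$$\chi_1-A\simeq-\zeta^{-q},\qquad\chi_2-A\simeq\bigl(i(-\bar\zeta)^{1/2}\bigr)^\theta=\s_2(\zeta),\qquad\chi_3-A\simeq\zeta^{\theta/2}.$$
This is (b). Finally, the map of the last hook omits $\rho w_3$, by (H1). Hence $F_{\l_0}$ omits $0$, and $F_\nu=S\circ F_{\l_0}$ omits $A$.
\end{proof}

\subsection{Splitting a bubble}

Near the end of a hook, the flow compresses almost the whole bubble into a small neighborhood of $A$. If we insert a small copy of $\nu$ at that moment, the bubble is divided into three sectors.

\begin{lemma}\label{split}
Let $\l$ be admissible with $\norm{\l}<C$, let $\varphi$ be a chart of one of its hooks, and let $x\in\R$ and $\e>0$. Then there is an admissible $\l'$ with $\norm{\l'}<C$ that is $\e$-close to $\l$ and whose hooks are as follows. The given hook is replaced by three hooks, which have charts within $\e$ of
$$\varphi\circ(x+\s_j),\qquad j=1,2,3.$$
Every other hook is retained, and each of its charts moves by less than $\e$.
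\end{lemma}

\begin{proof}
By reflection and scaling, we may assume that the hook is $\xi$. Say it occupies $[T-1,T]$, and the constant piece after it occupies $[T,T+\ell]$. Put $f=F_{\l,T-1}$. Since the $\s_j$ are homogeneous, passing to another chart only changes $x$ and dilates $\zeta$. So we may also assume that $\varphi=f\circ\beta$.

For small $r>0$, put
$$m=m_r=\beta(r^{\theta/q}x)/A,\qquad T_r=T-r^2+2r^2m^2.$$
Then $m$ is real, $m\to1$ as $r\to0$, and $T<T_r<T+\ell$ for small $r$. Define $\l^r$ by replacing the increments of $\l$ on $[T-r^2,T_r]$ with those of $\nu^{[rm]}$. This function is admissible, since $\xi$ is Lipschitz on $[0,1-r^2]$. Also $\sup|\l^r-\l|=O(r)$. We show that $\l'=\l^r$ works when $r$ is small.

\medskip\noindent{\it The norm.}
Extend $\nu$ to $\R$ as in Lemma \ref{three}(a). Up to translation and scaling by $r$, the restriction of $\l^r$ to $I=[T-1,T+\ell]$ is a restriction of $\nu^{[m]}+d$. Here $d=0$ on $[0,\infty)$, and
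$$d(t)=\bigl(c-c\sqrt{1-t}\bigr)-\bigl(cm-c\sqrt{m^2-t}\bigr)\qquad\text{for }t\le0.$$
Both $d$ and $d'$ are uniformly $O(|m-1|)$, so $\norm{d}\to0$. Hence $\l^r$ has norm at most $c+o(1)$ on $I$.

Now let $s<t$ be times that are not both in $I$. If they lie on the same side of $[T-r^2,T_r]$, then $\l^r$ and $\l$ have the same increment. Otherwise $t-s\ge\min(1,\ell)/2$, and the increments differ by $O(r)$. Thus
$$\norm{\l^r}\le\max\{c,\norm{\l}\}+o(1)<C.$$

\medskip\noindent{\it The new charts.}
Since $F_{\l,T-r^2}(rw)=f(\Phi_r(w))$, the three new hooks have the charts $f\circ\Phi_r\circ(m\chi_j)$. Fix $j$, and let $a>0$ be the limit of $(\chi_j-A)/\s_j$ at $\zeta_j$. By homogeneity there is $u_r>0$ with
\begin{equation}\label{dilate}
a\,\psi'(A)\,\s_j(u_r\zeta)=r^{\theta/q}\s_j(\zeta)\qquad\text{for all }\zeta.
\end{equation}
Since $f$ is uniformly continuous, it suffices to prove that
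\begin{equation}\label{blowup}
\Phi_r\bigl(m\chi_j(u_r\zeta)\bigr)\longrightarrow\beta\bigl(x+\s_j(\zeta)\bigr)\qquad\text{uniformly on }\Hh.
\end{equation}
By compactness, we need only consider sequences $r\to0$ and $z_r\to\zeta$ along which $\omega_r=u_rz_r$ tends to some $\omega\in\Hh$. We must show that $\Phi_r(m\chi_j(\omega_r))\to\beta(x+\s_j(\zeta))$.

If $\omega\ne\zeta_j$, then $\chi_j(\omega)\ne A$, so $\Phi_r(m\chi_j(\omega_r))\to B$ by (H4). Also $\s_j(\omega)\ne0$, so \eqref{dilate} gives $\s_j(\zeta)=\infty$. Hence $\beta(x+\s_j(\zeta))=B$ as well.

If $\omega=\zeta_j$, then $m\chi_j(\omega_r)$ tends to $A$ and eventually lies in $\Delta$. We have $\psi(mA)=r^{\theta/q}x$ by the choice of $m$. So Lemma \ref{three}(b) and \eqref{dilate} give
$$r^{-\theta/q}\psi\bigl(m\chi_j(\omega_r)\bigr)=x+(1+o(1))\,\s_j(z_r)\longrightarrow x+\s_j(\zeta)$$
in $\Hh$. Now (H3) and the continuity of $\beta$ complete the proof of \eqref{blowup}.

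\medskip\noindent{\it Times in $[T-r^2,T_r]$.}
Let $Z$ be the compact set formed by the trace and the bubbles of $\nu$. During these times, the fibers of $\Gamma(\l^r)$ lie in $f(\Phi_r(mZ))$. The set $\Delta$ contains a neighborhood of $A$ in $\Hb$, and $\Phi_r(\Delta)=\Delta$. Together with (H4), this shows that $\Phi_r(mZ)$ lies in an $o(1)$-neighborhood of $\Delta$. So this part of $\Gamma(\l^r)$ lies in an $o(1)$-neighborhood of $\{T\}\times f(\Delta)\subset\Gamma(\l)$.

\medskip\noindent{\it All other times.}
Nothing has changed before $T-r^2$. At time $T_r$ we have
$$F_{\l^r,T_r}(z)=f(\Phi_r(w)),\qquad\text{where }w=mF_\nu\bigl(z/(rm)\bigr).$$
Uniformly in $z\in\Hb$, we have $rw=z+O(r)$. Moreover $w$ stays a fixed distance away from $A$, because the closed set $F_\nu(\Hb)$ omits $A$. If $w\in\Delta$, then $z=O(r)$, and both $\Phi_r(w)$ and $F_\xi(z)$ are $B+o(1)$ by (H4) and (H1). If $w\notin\Delta$, then $\Phi_r(w)=F_\xi(z+O(r))$ by (H3). Hence $F_{\l^r,T_r}\to f\circ F_\xi$ uniformly on $\Hb$.

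The maps $F_{\l,T_r}(z)=f\circ F_\xi\bigl(\sqrt{z^2-4(T_r-T)}\bigr)$ have the same uniform limit. For $t\ge T_r$, the maps $F_{\l^r,t}$ and $F_{\l,t}$ arise from $F_{\l^r,T_r}$ and $F_{\l,T_r}$ by precomposition with one and the same map. So the later parts of the two traces, the later charts, and the final maps all differ by $o(1)$, uniformly.
\end{proof}

\subsection{Making all bubbles small}

We now choose the points $x$ at which to split. A \emph{subdivision} is a finite family of maps $\Hh\to\Hh$ obtained from the identity by finitely many steps of two kinds:
\begin{itemize}
\item replace a member $p$ by $p\circ\alpha$, where $\alpha(\zeta)=u\zeta+v$ with $u>0$ and $v\in\R$;
\item \emph{split} a member $p$ at some $x\in\R$, that is, replace it by the three maps $p\circ(x+\s_j)$.
\end{itemize}

\begin{lemma}\label{subdivide}
There are subdivisions in which the images of all members have arbitrarily small spherical diameter.
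\end{lemma}

\begin{proof}
We first cut $\Hh$ into thin sectors, and then cut the sectors crosswise. Starting from the identity, split every member at $0$, and repeat this for $n$ rounds. Put $b=\max(q,\theta/2)^n$. Each resulting map $p$ has its image in a sector with vertex $0$ and opening at most $\pi b$. It satisfies $\log|p(\zeta)|=b'\log|\zeta|$ for some $b'$ with $|b'|\le b$. Later steps only shrink the images, so it remains to control $|p|$.

Say that $p$ has \emph{profile $h$ with error $\eta$} if $h:\R\to\R$ is monotone and $b$-Lipschitz, and
$$\bigl|\log|p(\zeta)|-h(\log|\zeta|)\bigr|\le\eta\qquad\text{for }\zeta\in\H.$$
So far every member has a profile with error $0$.

Suppose that the profile $h$ of $p$ takes values on both sides of a level $y$. After a dilation we may assume $h(0)=y$. Split $p$ at $1$, and then split $p\circ(1+\s_1)$ at $1/2$. This replaces $p$ by five maps $p\circ\tau$. Two of them have $\tau=1+\s_j$ with $j=2,3$. These sectors omit $0$, so
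$$|\tau(\zeta)|\asymp\max(1,|\zeta|^{\theta/2}).$$
The other three have $\tau=(1+\s_1)\circ(\frac12+\s_j)$. The outer function $1-\zeta^{-q}$ has a simple zero at $1$, has modulus comparable to $|\zeta|^{-q}$ near $0$, and is finite and nonzero elsewhere on $\Hh$. Of the two points $0$ and $1$, the sector $\frac12+\s_j(\Hh)$ contains only $0$ if $j=1$, neither if $j=2$, and only $1$ if $j=3$. For $j=1,3$, the point in question is the image of a positive number, at which $\s_j$ is analytic with nonzero derivative. We move that number to the origin by a translation. Then, for $j=1,2,3$ respectively,
$$|\tau(\zeta)|\asymp\max(1,|\zeta|^{-q}),\qquad|\tau(\zeta)|\asymp1,\qquad|\tau(\zeta)|\asymp\min(1,|\zeta|).$$

In all five cases there is thus a monotone $1$-Lipschitz function $l$ that does not change sign and satisfies
$$\bigl|\log|\tau(\zeta)|-l(\log|\zeta|)\bigr|\le M,$$
where $M$ depends only on $c$. So if $p$ had error $\eta$, then $p\circ\tau$ has the profile $h\circ l$ with error $\eta+Mb$. The range of this profile is contained in the range of $h$ and lies on one side of $y$.

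Given an integer $N$, carry this out for all members at each of the levels $y=i/N$, $|i|\le N^2$, in turn. In the end every member has a profile with error at most $(2N^2+1)Mb$. The range of the profile lies in $(-\infty,-N]$, in $[N,\infty)$, or in an interval of length $1/N$. Choosing first $N$ and then $n$ large proves the lemma.
\end{proof}

\begin{cor}\label{small}
Let $\l$ be admissible with $\norm{\l}<C$, and let $\e>0$. Then there is an admissible $\l'$ with $\norm{\l'}<C$ that is $\e$-close to $\l$ and whose bubbles all have diameter less than $\e$.
\end{cor}

\begin{proof}
Choose a chart $\varphi$ for each hook. Since $\varphi$ is continuous on the compact set $\Hh$, Lemma \ref{subdivide} gives a subdivision such that $\varphi(p(\Hh))$ has diameter less than $\e/2$ for every member $p$. Perform the finitely many splittings of all these subdivisions one at a time by Lemma \ref{split}, with tolerances that add up to less than $\e/4$. Precomposition does not increase the distance between two maps. So at every stage the hooks correspond to the current maps $\varphi\circ p$, and have charts within $\e/4$ of them.
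\end{proof}

\subsection{Proof of Theorem \ref{upper}}

\noindent{\it Filling one hull.}
Let $\l_0:[0,T]\to\R$ be as in Lemma \ref{three}(c). Then $\norm{\l_0}\le c$, and $|F_{\l_0}|\ge2\delta_0$ on $\Hb$ for some $\delta_0>0$. We choose $\l_n$ and $\delta_n$ for $n\ge1$ by induction.

By Corollary \ref{small}, there is an admissible $\l_n$ with $\norm{\l_n}<C$ that is $\delta_{n-1}/2$-close to $\l_{n-1}$ and whose bubbles have diameter less than $2^{-n}$. The fibers of the compact set $\Gamma(\l_n)$ then have diameter less than $2^{-n}$. By compactness, there is a positive $\delta_n\le\delta_{n-1}/2$ such that the same holds for the closed $\delta_n$-neighborhood $N_n$ of $\Gamma(\l_n)$ in $[0,T]\times\C$.

The functions $\l_n$ converge uniformly to some $\l$ with $\norm{\l}\le C$. The maps $F_{\l_n}$ converge uniformly on $\Hb$. Their limit extends $F_\l$, and $|F_\l|\ge\delta_0$. The compact sets $N_n$ decrease, and their intersection has exactly one point in each fiber. It is therefore the graph of a continuous curve $\gamma$, and the traces of $\l_n$ converge uniformly to $\gamma$.

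Fix $t$, and let $U$ be the unbounded component of $\H\setminus\gamma[0,t]$. Every compact subset of $U$ lies in $F_{\l_n,t}(\H)$ for large $n$. Every boundary point of $U$ lies on $\R\cup\gamma[0,t]$, and so is a limit of points outside $F_{\l_n,t}(\H)$. Hence these domains converge to $U$ in the sense of Carath\'eodory. Since $F_{\l_n,t}\to F_{\l,t}$, the kernel theorem \cite[Chapter 1]{P} gives $U=H_t$. Thus $\l$ generates $\gamma$.

We claim that
\begin{equation}\label{filled}
K_T\subset\gamma[0,T].
\end{equation}
Let $z\in\H\setminus\gamma[0,T]$. For large $n$, the point $z$ is not in the projection of $N_n$ to $\C$, so it is not in the final hull of $\l_n$. Thus $z=F_{\l_n}(w_n)$ for some $w_n\in\H$. By uniform convergence $F_\l(w_n)\to z$, so $z\in\overline{H_T}$. Since $\H\cap\partial H_T\subset\gamma[0,T]$, we conclude that $z\in H_T$. This proves \eqref{filled}.

\medskip\noindent{\it Filling the half-plane.}
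We now join larger and larger copies of $\l$. As in \cite[Section 3.1]{LR}, we separate them by constant pieces in order to control the norm. Put a constant piece of length $t_0<\delta_0^2/4$ in front of $\l$. Call the result $\mu$, and let $T'=T+t_0$. Then $\norm{\mu}\le C$, the trace of $\mu$ covers its final hull, and $F_\mu=\sqrt{F_\l^2-4t_0}$ satisfies $|F_\mu|\ge d$ for some $d>0$. For large $R$, define
$$\Lambda=\mu\oplus\mu^{[R]}\oplus\mu^{[R^2]}\oplus\cdots,$$
and let $S_n$ be the time at which the copy $\mu^{[R^n]}$ begins.

Suppose that $s<S_n<t\le S_{n+1}$. If $t$ lies in the initial constant piece of this copy, we can replace $t$ by $S_n$ without changing $\Lambda(t)$. Otherwise $t-s\ge t_0R^{2n}$, while
$$|\Lambda(S_n)-\Lambda(s)|\le C\sqrt{T'}\,\frac{R^n}{R-1}.$$
It follows that
\begin{equation}\label{total}
\norm{\Lambda}\le C\Bigl(1+\frac{\sqrt{T'/t_0}}{R-1}\Bigr).
\end{equation}

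Let $P_n=F_{\Lambda,S_n}$ and $D=\sup|F_\mu(z)-z|$. Then $|P_n(z)-z|\le DR^n/(R-1)$, and $P_{n+1}(z)=P_n(R^nF_\mu(z/R^n))$. So for large $R$,
$$\inf_{\Hb}|P_{n+1}|\ge R^n\Bigl(d-\frac{D}{R-1}\Bigr)\longrightarrow\infty.$$
Every point of $\H$ therefore lies in some $P_n(\H)\setminus P_{n+1}(\H)$. This set is the image under $P_n$ of the hull of $\mu^{[R^n]}$, so it is covered by the trace of $\Lambda$. The same estimate shows that the trace tends to infinity. Its image is thus closed, and equals $\Hb$.

\medskip\noindent{\it The exact norm.}
Since $C>C_*$ was arbitrary and $R$ can be taken as large as we like, \eqref{total} gives traces onto $\Hb$ whose driving terms have norm less than any prescribed number above $C_*$. Given such a $\Lambda$, put the linear function $t\mapsto yt$, $0\le t\le1$, in front of it. The map of this piece takes $\Hb$ onto $\Hb$, so the new trace is still onto. The new norm depends continuously on $y$, equals $\norm{\Lambda}$ at $y=0$, and tends to infinity with $y$. Hence every value in $(C_*,\infty)$ is attained.

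Finally, if a trace $\gamma$ is onto $\Hb$, then every component of $\H\setminus\gamma[0,t]$ is visited after time $t$. By Lemma \ref{noreturn}, the only component is $H_t$. So $K_t=\gamma[0,t]\cap\H$, and the theorem is proved. \qed

\end{document}
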